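\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\Sp}{\mathbb{S}_+}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ud}{\,\mathrm{d}}

\begin{document}

\title[Fractional heat kernel in arbitrary cones]{Sharp asymptotics for the fractional heat kernel in arbitrary cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
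We show that the Dirichlet heat kernel of the fractional Laplacian, divided by a harmonic function, has a limit at every boundary point of every open set. This gives the self-similar solution and the Yaglom limit in all open cones. At the vertex of an arbitrary cone we also obtain a complete asymptotic expansion, uniform in the other variable, and we determine the exact rate of convergence.
\end{abstract}

\maketitle

\section{Introduction}

Fix $d\ge1$, $\alpha\in(0,2)$ and a non-empty open cone $\Gamma\subsetneq\Rd$ with vertex at the origin. Let $\tau_\Gamma$ be the exit time from $\Gamma$ of the isotropic $\alpha$-stable process, and let $p^\Gamma_t(x,y)$ be the transition density of the killed process. We write $M$ for the Martin kernel of $\Gamma$ with the pole at infinity and $\beta\in[0,\alpha)$ for its degree of homogeneity; see Section~\ref{s:pre}. Bogdan, Knosalla, Le\.zaj and Pilarczyk \cite[Theorem 1.1]{BKLP} proved that $p_t^\Gamma(x,y)/M(y)$ converges as $y\to0$ when $\Gamma$ is fat. We first remove this assumption and strengthen the mode of convergence.

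\begin{theorem}\label{t:1}
For every $\Gamma$ and $t>0$ there is a continuous function $\Psi_t>0$ on $\Gamma$ such that
\begin{equation}\label{e:lim}
\lim_{\Gamma\ni y\to0}\ \sup_{x\in\Gamma}\left|\frac{p_t^\Gamma(x,y)}{\Psi_t(x)M(y)}-1\right|=0.
\end{equation}
For $s,t>0$ and $x\in\Gamma$,
\[
\Psi_t(x)=t^{-(d+\beta)/\alpha}\Psi_1(t^{-1/\alpha}x),\qquad \int_\Gamma p^\Gamma_t(x,y)\Psi_s(y)\ud y=\Psi_{s+t}(x),
\]
and
\begin{equation}\label{e:Psi}
\Psi_1(x)\approx(1+|x|)^{-d-\alpha}\,\E_x(\tau_\Gamma\wedge1).
\end{equation}
\end{theorem}

Theorem~\ref{t:1} is a special case of Theorem~\ref{t:open}, which applies to every boundary point of every open set.

We next identify the rate in \eqref{e:lim}. If $\beta=0$, then $\Gamma^c$ is polar and $p^\Gamma$ is the free heat kernel, so suppose that $\beta>0$. We regard $\Sigma:=\Gamma\cap\mathbb S^{d-1}$ as a part of the equator of the hemisphere $\Sp:=\{\theta\in\R^{d+1}:|\theta|=1,\ \theta_{d+1}\ge0\}$. Let $\lambda_1<\lambda_2\le\dots$ be the eigenvalues of
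\begin{equation}\label{e:eig}
-\operatorname{div}_\theta\big(\theta_{d+1}^{1-\alpha}\nabla_\theta\phi\big)=\lambda\,\theta_{d+1}^{1-\alpha}\phi\quad\text{on }\Sp,
\end{equation}
with the Neumann condition on $\Sigma$ and the Dirichlet condition on the rest of the equator (see Subsection~\ref{ss:sph}). Let $\beta_j$ be the larger root of $\beta_j(\beta_j+d-\alpha)=\lambda_j$. Then $\beta_1=\beta$, and we put $\delta:=\beta_2-\beta>0$. We call $\Gamma$ \emph{resonant} if $\delta=\alpha$ and $\int_\Sigma M\phi\ne0$ for some eigenfunction $\phi$ belonging to $\lambda_2$. For $0<r\le1$ we let
\[
\omega(r):=\begin{cases}r^\alpha\log(e/r)&\text{if $\Gamma$ is resonant,}\\ r^{\alpha\wedge\delta}&\text{otherwise.}\end{cases}
\]

\begin{theorem}\label{t:2}
For every $\Gamma$ with $\beta>0$,
\begin{equation}\label{e:rate}
\left|\frac{p_t^\Gamma(x,y)}{\Psi_t(x)M(y)}-1\right|\lesssim\omega\big(t^{-1/\alpha}|y|\big),\qquad x,y\in\Gamma,\ t>|y|^\alpha.
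\end{equation}
The rate is exact for each such cone: there is a bounded continuous function $L\not\equiv0$ on $\Gamma\times\Sigma$ such that, uniformly in $x\in\Gamma$ and $\theta\in\Sigma$,
\begin{equation}\label{e:L}
\frac{p_1^\Gamma(x,r\theta)}{\Psi_1(x)M(r\theta)}=1+\omega(r)\big(L(x,\theta)+o(1)\big)\quad\text{as }r\to0.
\end{equation}
\end{theorem}

We always have $\beta_2\ge1$. Hence $\omega(r)=r^\alpha$ whenever $\alpha+\beta<1$, in particular for all these cones if $\alpha\le1/2$. Theorem~\ref{t:exp} continues \eqref{e:L} to an expansion of arbitrary order.

In Theorem~\ref{t:Y} we deduce the Yaglom limit for all cones, with the exact speed of convergence. We also lower the moment condition on the initial law from the order $\alpha$, assumed in \cite{BKLP}, to the optimal order $\beta$. Theorem~\ref{t:q} extends the weighted $L^q$ asymptotics of \cite[Theorem 1.2]{BKLP} to all cones and all $q\in[1,\infty]$, with a necessary and sufficient condition.

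We now describe earlier work and the ideas that we borrow. The kernel $M$ was constructed for all cones by Ba\~nuelos and Bogdan \cite{BB}. The limit $\Psi_t$ was found for Lipschitz cones by Bogdan, Palmowski and Wang \cite{BPW}, for fat cones in \cite{BKLP}, and for a class of non-symmetric stable processes in fat cones by Le\.zaj \cite{Le}. Armstrong, Bogdan and Rutkowski \cite{ABR} obtained boundary limits in bounded Lipschitz sets, with a H\"older rate whose exponent is not identified. For the half-line, complete expansions for the law of the supremum, and so for the survival probability, are due to Kuznetsov \cite{Ku}.

The papers \cite{ABR,BKLP,BPW,Le} rely on the factorization
\begin{equation}\label{e:fact}
p_1^D(x,y)\approx\P_x(\tau_D>1)\,p_1(x,y)\,\P_y(\tau_D>1),
\end{equation}
which goes back to Bogdan, Grzywny and Ryznar \cite{BGR}. It is false for general cones, as Example~\ref{x:fail} shows. We use instead a bound for the time derivatives of $p_t^D$ which holds in all open sets (Lemma~\ref{l:up}), together with the uniform boundary Harnack principle of Bogdan, Kulczycki and Kwa\'snicki \cite{BKK}. The idea of treating the heat kernel as a Green potential comes from \cite{BPW,ABR}.

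The problem \eqref{e:eig} arises from the extension of Caffarelli and Silvestre \cite{CS}. Its connection with $\beta$ appears in Terracini, Tortone and Vita \cite{TTV}. Eigenfunctions on the hemisphere describe the leading term for elliptic equations in Fall and Felli \cite{FF} and in De Luca, Felli and Vita \cite{DFV}. Our induction on powers and logarithms follows the classical scheme of Kondrat'ev \cite{Ko}. The additional work here is to control the remainders by $M$ up to an arbitrary boundary, uniformly in $x$, and to prove that the second term never vanishes identically. We consider the isotropic process only.

\begin{example}
Let $d=1$, so that \eqref{e:eig} is a Sturm--Liouville problem. For $\Gamma=(0,\infty)$ the first two eigenfunctions are $(1+\theta_1)^{\alpha/2}$ and $(1+\theta_1)^{\alpha/2}(\theta_1-\alpha/2)$, and $\delta=1$. Thus $\omega(r)$ equals $r^\alpha$, $r\log(e/r)$ or $r$ when $\alpha<1$, $\alpha=1$ or $\alpha>1$, respectively. For $\Gamma=\R\setminus\{0\}$ and $\alpha>1$ the eigenfunctions are $1$ and $\theta_1$. Then $\beta=\alpha-1$, $\beta_2=1$ and $\omega(r)=r^{2-\alpha}$.
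\end{example}

\section{Preliminaries}\label{s:pre}

We write $f_1\lesssim f_2$ if $f_1\le Cf_2$ for a constant $C$, and $f_1\approx f_2$ if also $f_2\lesssim f_1$. Let $B_r=B(0,r)$, $D_r=D\cap B_r$, $\hat y=y/|y|$ and
\[
g(x):=(1+|x|)^{-d-\alpha}.
\]
Note that $g*g\lesssim g$. Let $X$ be the L\'evy process in $\Rd$ with exponent $|\xi|^\alpha$. It has jump intensity $\nu(z)=c|z|^{-d-\alpha}$ and transition density $p_t(x,y)\approx t^{-d/\alpha}g(t^{-1/\alpha}(x-y))$.

For open $D$, let $\tau_D=\inf\{t\ge0:X_t\notin D\}$. Let $p^D_t$, $P^D_t$ and $G_D$ be the transition density, the semigroup and the Green function (or operator) of the killed process. Functions on $D$ are extended by zero. We use the following standard facts; see, e.g., \cite{BGR}. The kernel $p^D_t\le p_t$ is symmetric, continuous and positive on $D\times D$, and
\[
p_t^D(x,y)=t^{-d/\alpha}p_1^{t^{-1/\alpha}D}(t^{-1/\alpha}x,t^{-1/\alpha}y).
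\]
We have $\P_x(\tau_{B(x,r)}\le t)\lesssim tr^{-\alpha}$ and $\E_x\tau_{B_r}\lesssim r^\alpha$. By the Ikeda--Watanabe formula, the $\P_x$-law of $(\tau_D,X_{\tau_D})$ has density $\int_Dp^D_s(x,u)\nu(u-v)\ud u$ at $(s,v)$, for $v\notin\overline D$. We put
\[
T_D(x):=\E_x(\tau_D\wedge1).
\]

\begin{lemma}\label{l:loc}
Let $x\in D$, let $B\supseteq B(x,r)$ be a ball and let $U=D\cap B$. With constants depending only on $d,\alpha,r$,
\[
\P_x(\tau_U<\tau_D\wedge1)\lesssim T_U(x)\approx T_D(x).
\]
Also $\E_x\tau_U\approx T_D(x)$, with constants depending in addition on the radius of $B$.
\end{lemma}

\begin{proof}
As in \cite[Lemma 5]{BKK}, take $\psi\in C_c^\infty(B(x,r))$ with $0\le\psi\le1=\psi(x)$. Dynkin's formula gives
\[
\P_x(\tau_U<\tau_D\wedge1)\le1-\E_x\psi(X_{\tau_U\wedge1})\le\|\Delta^{\alpha/2}\psi\|_\infty T_U(x).
\]
It remains to note that $T_U(x)\le T_D(x)\le T_U(x)+\P_x(\tau_U<\tau_D\wedge1)$ and $T_U(x)\le\E_x\tau_U\le T_U(x)(1+\sup_w\E_w\tau_B)$.
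\end{proof}

Let $\mathcal H(D,r)$ be the class of functions $h\ge0$ on $\Rd$ which vanish on $B_r\setminus D$ and satisfy $h(y)=\E_yh(X_{\tau_{D_r}})\in(0,\infty)$ for $y\in D_r$. The class grows as $r$ decreases. We quote Lemmas 7 and 8 of \cite{BKK}. First, for $h\in\mathcal H(D,r)$,
\begin{equation}\label{e:bhp1}
h(y)\approx\E_y\tau_{D_r}\int_{|w|\ge r/2}h(w)\nu(w)\ud w,\qquad y\in D_{r/2},
\end{equation}
with constants depending only on $d$ and $\alpha$. Second, for every $\ve>0$ there is $a=a(d,\alpha,\ve)\in(0,1)$ such that
\begin{equation}\label{e:bhp2}
\sup_{D_{ar}}h_1/h_2\le(1+\ve)\inf_{D_{ar}}h_1/h_2,\qquad h_1,h_2\in\mathcal H(D,r).
\end{equation}

By \cite[Theorem 3.2]{BB}, up to a constant factor there is exactly one function $M$ which vanishes off $\Gamma$ and belongs to $\mathcal H(\Gamma,r)$ for all $r$. It is locally bounded and homogeneous of degree $\beta\in[0,\alpha)$. In every cone, $P_t^\Gamma M=M$ by \cite[Theorem 3.1]{BKLP}.

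By \eqref{e:bhp1} and Lemma~\ref{l:loc}, $T_\Gamma\approx M$ on each $\Gamma_R$. Scaling gives $T_\Gamma(sy)\le1\wedge s^\alpha T_\Gamma(y)$ for $s\ge1$. Treating $|sy|\le1$ and $|sy|>1$ separately, we get
\begin{equation}\label{e:W}
T_\Gamma(sy)\lesssim s^\beta W(y)\quad\text{for }0<s\le1,\ y\in\Gamma,\quad\text{where }W(y):=|y|^\beta\wedge\big((1+|y|)^{\alpha-\beta}M(y)\big).
\end{equation}

\section{Boundary limits}

In this section $D$ is any non-empty open subset of $\Rd$.

\subsection{Heat kernel estimates}

\begin{lemma}\label{l:up}
For $k=0,1,\dots$ there is $C=C(d,\alpha,k)$ such that
\[
\big|\partial_t^kp^D_t(x,y)\big|_{t=1}\le C\,T_D(x)\,g(x-y)\,T_D(y),\qquad x,y\in D.
\]
\end{lemma}

\begin{proof}
No constant in this proof depends on $D$. We use the Landau--Kolmogorov inequality for the supremum norm on $[1,2]$:
\begin{equation}\label{e:LK}
\|f^{(k)}\|\le C_n\big(\|f\|+\|f\|^{1-k/n}\|f^{(n)}\|^{k/n}\big),\qquad k<n.
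\end{equation}

\emph{Step 1. An integral bound.} We have $p^D_t(x,y)=\int p^D_{1/4}(x,\cdot)\,P^D_{t-1/2}p^D_{1/4}(y,\cdot)$. So the spectral theorem gives $|\partial_t^np_t^D(x,y)|\le C_n$ for $t\in[1,2]$. By \eqref{e:LK}, $|\partial_t^kp^D_t(x,y)|_{t=1}\lesssim g(x-y)^{1-k/n}$, which is integrable in $y$ for large $n$. By scaling,
\begin{equation}\label{e:L1}
\int|\partial_t^kp_t^D(x,y)|\ud y\le C_kt^{-k},\qquad t>0.
\end{equation}

\emph{Step 2. Sharp decay at infinity.} We claim that
\begin{equation}\label{e:off}
|\partial_t^kp^D_t(x,y)|_{t=1}\lesssim g(x-y).
\end{equation}
We may assume that $R:=|x-y|\ge1$. Let $U=D\cap B(x,R/4)$, $V=D\cap B(y,R/4)$ and $t\in[1,2]$. By the strong Markov property,
\begin{equation}\label{e:sm}
p_t^D(x,y)=\E_x\big[\tau_U<t;\ p^D_{t-\tau_U}(X_{\tau_U},y)\big].
\end{equation}
Define
\[
F(s,s')=\int_U\int_Vp_s^U(x,u)\nu(u-v)p^V_{s'}(v,y)\ud v\ud u,\qquad J(t)=t\int_0^1F(t\rho,t-t\rho)\ud\rho.
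\]
The event $\{X_{\tau_U}\notin V\}$ contributes at most $CR^{-d-\alpha}\P_x(\tau_{B(x,R/4)}\le2)$ to \eqref{e:sm}. On the complementary event we apply the Ikeda--Watanabe formula and replace $p^D$ by $p^V$, which produces $J(t)$. Since
\[
\int\big(p_{s'}^D(v,y)-p^V_{s'}(v,y)\big)\ud v\le\P_y(\tau_{B(y,R/4)}\le2),\qquad s'\le2,
\]
we obtain $|p_t^D(x,y)-J(t)|\lesssim R^{-d-2\alpha}$.

By \eqref{e:L1} for $U$ and $V$, $|\partial_s^i\partial_{s'}^jF|\lesssim R^{-d-\alpha}s^{-i}(s')^{-j}$. Hence $|J^{(n)}|\le C_nR^{-d-\alpha}$ on $[1,2]$. We apply \eqref{e:LK} to $p_t^D(x,y)-J(t)$, with $n$ so large that $(d+2\alpha)(1-k/n)\ge d+\alpha$, and \eqref{e:off} follows.

\emph{Step 3. Decay at the boundary.} We show that $p^D_{1/3}(x,y)\lesssim T_D(x)g(x-y)$, by a splitting of the type used in \cite{BGR}. If $R\le4$, then $p^D_{1/3}(x,y)\lesssim\P_x(\tau_D>1/6)\lesssim T_D(x)$. If $R>4$, we use \eqref{e:sm} with $t=1/3$ and $U=D\cap B(x,1)$. The event $\{|X_{\tau_U}-x|\le R/2\}$ contributes at most $CR^{-d-\alpha}\P_x(\tau_U<\tau_D\wedge1)$. Its complement contributes at most $CR^{-d-\alpha}T_U(x)$, by the Ikeda--Watanabe formula and $\int p^D_s(v,y)\ud v\le1$. Lemma~\ref{l:loc} gives the bound.

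Finally, we write $P_t^D=P^D_{1/3}P^D_{t-2/3}P^D_{1/3}$, differentiate the middle factor, and use \eqref{e:off}, scaling and $g*g*g\lesssim g$.
\end{proof}

\begin{lemma}\label{l:low}
There is $c=c(D,\alpha)>0$ such that $p_1^D(x,y)\ge c\,T_D(x)g(x)\,T_D(y)g(y)$ for $x,y\in D$.
\end{lemma}

\begin{proof}
Choose $B(x_0,5r)\subseteq D$ and let $K=\overline{B(x_0,4r)}$. Since $p^D_{1/3}$ is bounded below on $K\times K$, it suffices to prove that $P^D_{1/3}\ind_K(x)\gtrsim T_D(x)g(x)$. This is clear for $x\in K$. For $x\in D\setminus K$ and $U=D\cap B(x,r)$, the Ikeda--Watanabe formula and Lemma~\ref{l:loc} give
\[
\P_x\big(\tau_U\le1/3,\ X_{\tau_U}\in B(x_0,r)\big)\gtrsim g(x)\,\E_x(\tau_U\wedge1/3)\gtrsim g(x)T_D(x).
\]
After $\tau_U$, with a fixed positive probability, the process moves by less than $r$ during time $1/3$.
\end{proof}

\subsection{Existence of the limit}

\begin{theorem}\label{t:open}
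Let $0\in\partial D$, $R>0$ and $h\in\mathcal H(D,R)$. For each $t>0$ there is a continuous function $\Psi_t\approx T_D\,g$ on $D$, with constants depending on $t$, such that
\[
\lim_{D\ni y\to0}\ \sup_{x\in D}\left|\frac{p_t^D(x,y)}{\Psi_t(x)h(y)}-1\right|=0.
\]
Moreover, $P^D_s\Psi_t=\Psi_{s+t}$ for $s,t>0$.
\end{theorem}

\begin{proof}
After dilating $D$ we may take $t=1$. For $x\in D$ let
\[
u=\frac{p_1^D(x,\cdot)}{T_D(x)g(x)},\qquad v=-\frac{\partial_tp_t^D(x,\cdot)|_{t=1}}{T_D(x)g(x)}.
\]
The constants below do not depend on $x$. By \eqref{e:bhp1} and Lemma~\ref{l:loc}, $h\approx T_D$ on $D_{R/2}$. So Lemmas~\ref{l:up} and~\ref{l:low} give $u\approx h$ and $|v|\lesssim h$ on $D_{R/2}$.

The functions $u,v$ are bounded, $u$ is continuous on $D$, and $u=P_s^Du+\int_0^sP^D_{s'}v\ud s'$. Optional stopping yields, for $r\le R/2$,
\[
u=h_r+G_{D_r}v,\qquad\text{where }h_r(y):=\E_yu(X_{\tau_{D_r}}).
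\]
Using \eqref{e:bhp1} twice with radius $2r$, for $y\in D_r$ we get
\[
G_{D_r}h(y)\le\E_y\tau_{D_{2r}}\,\sup_{D_r}h\lesssim r^\alpha\,\E_y\tau_{D_{2r}}\int_{|w|\ge r}h(w)\nu(w)\ud w\lesssim r^\alpha h(y).
\]
Hence $|u-h_r|\lesssim r^\alpha h$ on $D_r$. For small $r$ it follows that $h_r\approx h$ on $D_r$ and $h_r\in\mathcal H(D,r)$. By \eqref{e:bhp2}, the oscillation of $u/h$ on $D_{ar}$ is at most $C(r^\alpha+\ve)$.

Thus $u/h$ has a limit at $0$, uniformly in $x$, and the limit is comparable to $1$. This proves the first assertion. The uniformity lets us pass to the limit in the Chapman--Kolmogorov equation, which gives the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:1}]
Take $D=\Gamma$ and $h=M$ in Theorem~\ref{t:open}. The scaling of $\Psi_t$ follows from that of $p^\Gamma_t$ and $M$.
\end{proof}

\begin{example}\label{x:fail}
Let $\Gamma\subseteq\R^2$ be the union of the sectors $\{1/n<\arg x<1/n+n^{-3}\}$, $n\ge2$. Fix $w\in(0,1)$ and take $x_n$ on the axis of the $n$-th sector, with $|x_n|=wn^3$. For large $n$, the set $\Gamma\cap B(x_n,\sqrt n)$ contains $B(x_n,w/4)$ and lies in a strip of width $2w$. The second moment of the exit time from the strip is $O(w^{2\alpha})$. Therefore $T_\Gamma(x_n)\gtrsim w^\alpha$, while $\limsup_n\P_{x_n}(\tau_\Gamma>1)\lesssim w^{2\alpha}$. Since $w$ is arbitrary, Lemma~\ref{l:low} shows that \eqref{e:fact} fails, even for fixed $y$. For the same reason, the expectation in \eqref{e:Psi} cannot be replaced by the survival probability.
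\end{example}

\section{Expansion at the vertex}

In this section $\beta>0$, and we write $G=G_\Gamma$. We have $d+2\beta>\alpha$. Indeed, if $d=1$, then $\beta=\alpha/2$ or $\beta=\alpha-1>0$; see \cite{BB}. By Lemma~\ref{l:up}, scaling and \eqref{e:W},
\[
p_t^\Gamma(w,y)\lesssim\begin{cases}t^{-(d+2\beta)/\alpha}W(w)W(y),&t\ge1,\\ T_\Gamma(y)|w-y|^{-d-\alpha},&t\le1.\end{cases}
\]
Also $\int_0^1P_t^\Gamma g\ud t\le T_\Gamma$ and $\int Wg<\infty$. Integrating in $t$, we obtain
\begin{equation}\label{e:G}
Gg\lesssim W,\qquad\text{and}\qquad G(w,y)\lesssim M(y)\quad\text{if }|w|\le2,\ e\le|y|\le e^2.
\end{equation}
By dominated convergence, $Gf$ is continuous on $\Gamma$ if $|f|\lesssim g$.

Let $\cE$ be the Dirichlet form of $X$ and let $\cF$ be the extended Dirichlet space of the killed process, that is, the $\cE$-completion of $C_c^\infty(\Gamma)$. We use \cite[Section 1.5 and Theorem 4.4.3]{FOT}. Since $\int g\,Gg<\infty$, the space $\cF$ embeds continuously in $L^1(g\ud x)$. Further, if $|f|\lesssim g$, then $Gf\in\cF$ and $\cE(Gf,u)=\int fu$ for all $u\in\cF$.

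For $u\in\cF$, bounded $f$ and $R\in(0,\infty]$, we write $\cA u=f$ in $\Gamma_R$ if $\cE(u,\psi)=\int f\psi$ for all $\psi\in C_c^\infty(\Gamma_R)$.

\subsection{Separation of variables}\label{ss:sph}

We equip $\Sp$ with the measure $\mathrm dS=\theta_{d+1}^{1-\alpha}\ud\theta$. Let $\mathcal C$ consist of the smooth functions on $\Sp$ whose restriction to the equator has compact support in $\Sigma$. Let $H$ be the closure of $\mathcal C$ in $H^1(\Sp,\mathrm dS)$. The embedding $H\subseteq L^2(\mathrm dS)$ is compact and the trace map $H\to L^2(\Sigma)$ is bounded; see, e.g., \cite{FF}. We write $\langle\cdot,\cdot\rangle$ for the scalar product of $L^2(\Sigma)$, with the counting measure if $d=1$.

The precise meaning of \eqref{e:eig} is that $\lambda_j$ are the eigenvalues of the form $\int|\nabla_\theta\phi|^2\ud S$ on $H$. Let $\phi_j$ be the corresponding orthonormal basis of $L^2(\mathrm dS)$. The space $H$ is stable under taking absolute values and the open hemisphere is connected. Hence $\lambda_1$ is simple, and we may take $\phi_1>0$ in the open hemisphere. Put
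\[
\kappa=(d-\alpha)/2,\qquad m_j=\sqrt{\lambda_j+\kappa^2},\qquad\text{so that }\beta_j=m_j-\kappa.
\]
We have $m_1>0$: if $\kappa=0$, then $\Gamma$ is a half-line and $1\notin H$.

Without the Dirichlet condition, the eigenfunctions are the classical orthogonal polynomials in $(\theta_1,\dots,\theta_d)$ on the unit ball, with eigenvalues $n(n+d-\alpha)$, $n\ge0$. So the min--max principle gives $\beta_2\ge1$.

The function $r^{\beta_j}\phi_j(\theta)$ of $r\theta=(x,z)\in\Rd\times(0,\infty)$ is a weak solution of
\begin{equation}\label{e:CS}
\operatorname{div}(z^{1-\alpha}\nabla U)=0,
\end{equation}
with zero conormal derivative on $\Gamma\times\{0\}$. Such solutions are continuous up to $\Gamma\times\{0\}$, by even reflection and \cite{FKS}. A solution whose trace and conormal derivative both vanish on a boundary ball is identically zero \cite[Section 2.2]{Ru}. Thus \emph{each $\phi_j$ is continuous and not identically zero on $\Sigma$}. We let $M_j(y)=|y|^{\beta_j}\phi_j(\hat y)$ for $y\in\Gamma$.

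The extension of $u\in L^1(g\ud x)$ is
\[
U(x,z)=c\int\frac{z^\alpha u(w)}{(|x-w|^2+z^2)^{(d+\alpha)/2}}\ud w,
\]
where the kernel has mass one. By \cite{CS}, there is $c_\alpha>0$ such that for $u\in C_c^\infty(\Rd)$ and $Y\in C_c^\infty(\Rd\times[0,\infty))$,
\begin{equation}\label{e:en}
\int z^{1-\alpha}|\nabla U|^2=c_\alpha\cE(u,u),\qquad\int z^{1-\alpha}\nabla U\cdot\nabla Y=c_\alpha\cE(u,Y(\cdot,0)).
\end{equation}

\begin{lemma}\label{l:sep}
Let $u\in\cF$ and $a_j(\sigma):=e^{\kappa\sigma}\int_{\Sp}U(e^\sigma\theta)\phi_j(\theta)\ud S$. Then $a_j\in H^1(\R)$, and we take its continuous version. The following hold.
\begin{enumerate}
\item[(a)] $e^{\kappa\sigma}u(e^\sigma\cdot)=\sum_ja_j(\sigma)\phi_j$ in $L^2(\Sigma)$ for almost every $\sigma$.
\item[(b)] $\big(\sum_ja_j(0)^2\big)^{1/2}\lesssim\sup_{B_2}|u|+\int|u|g$.
\item[(c)] If $\cA u=f$ in $\Gamma_R$, then $-a_j''+m_j^2a_j=c_\alpha e^{(d-\kappa)\sigma}\langle f(e^\sigma\cdot),\phi_j\rangle$ for $\sigma<\log R$.
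\end{enumerate}
\end{lemma}

\begin{proof}
Put $V(\sigma,\theta)=e^{\kappa\sigma}U(e^\sigma\theta)$ and first let $u\in C_c^\infty(\Gamma)$. As $z\to0$, the difference $U(x,z)-u(x)$ is $O(z^\alpha)$ and its gradient is $O(z^{\alpha-1})$. On a fixed hemisphere, cutting this difference off in $\{z<\ve\}$ makes an error of energy $O(\ve^\alpha)$. Hence $V(\sigma,\cdot)\in H$.

Further, $U(r\theta)=O(r^\alpha\wedge r^{-d})$, so $V$ decays exponentially as $\sigma\to\pm\infty$. In polar coordinates the first identity of \eqref{e:en} becomes
\[
c_\alpha\cE(u,u)=\int_\R\int_{\Sp}\big(V_\sigma^2+\kappa^2V^2+|\nabla_\theta V|^2\big)\ud S\ud\sigma=\sum_j\int_\R\big((a_j')^2+m_j^2a_j^2\big)\ud\sigma.
\]
Convergence in $\cF$ implies convergence in $L^1(g\ud x)$, and so pointwise convergence of the extensions. Since $m_1>0$, the identity extends to all $u\in\cF$, and $V\in L^2(\R;H)$ has trace $e^{\kappa\sigma}u(e^\sigma\cdot)$. This proves that $a_j\in H^1(\R)$, and (a).

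In the unit half-ball, $|U|\lesssim\sup_{B_2}|u|+\int|u|g$, so Bessel's inequality gives (b). For (c), we use the second identity of \eqref{e:en}, extended to $u\in\cF$, with $Y(e^\sigma\theta)=e^{-\kappa\sigma}\eta(\sigma)\phi(\theta)$, where $\eta\in C_c^\infty(-\infty,\log R)$ and $\phi\in\mathcal C$. Then we let $\phi\to\phi_j$ in $H$.
\end{proof}

In particular, let $f$ be bounded with bounded support and of the form
\begin{equation}\label{e:f}
f(e^\sigma\theta)=e^{(\kappa-d)\sigma}\eta(\sigma)F(\theta),\qquad\sigma\in\R,\ \theta\in\Sigma.
\end{equation}
Then the coefficients of $u=Gf$ are
\begin{equation}\label{e:a}
a_j=c_\alpha\langle F,\phi_j\rangle\,K_j*\eta,\qquad\text{where }K_j(\sigma)=e^{-m_j|\sigma|}/(2m_j).
\end{equation}
Take $\eta=\ind_{(1,2)}$. Then $K_j*\eta(0)\ge e^{-2m_j}/4$. By Lemma~\ref{l:sep}(b) and \eqref{e:G},
\[
\sum_je^{-4m_j}\langle F,\phi_j\rangle^2\lesssim\langle|F|,M\rangle^2.
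\]
We let $F$ approximate a point mass and use Fatou's lemma to get
\begin{equation}\label{e:phi}
\sum_je^{-4\beta_j}\phi_j(\theta)^2\lesssim M(\theta)^2,\qquad\theta\in\Sigma.
\end{equation}
This inequality will take the place of regularity assumptions on $\partial\Gamma$.

\subsection{Harmonic functions and potentials}

We write $O_\gamma$ for a function of $y\in\Gamma_1$ bounded in absolute value by $C|y|^\gamma M(\hat y)$, and we put $\|u\|_*=\sup_{\Gamma_2}|u|/M+\int|u|g$.

\begin{lemma}\label{l:harm}
Let $h\in\cF$ be continuous on $\Gamma_1$, with $\cA h=0$ in $\Gamma_1$ and $\|h\|_*<\infty$. Put $c_j(h):=a_j(0)$. Then $|c_j(h)|\lesssim\|h\|_*$ and, for every $\gamma$,
\begin{equation}\label{e:harm}
h=\sum_{\beta_j<\gamma}c_j(h)M_j+\|h\|_*\,O_\gamma,
\end{equation}
with constants independent of $h$. Moreover, $\beta_1=\beta$ and $M_1$ is a positive multiple of $M$.
\end{lemma}

\begin{proof}
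By Lemma~\ref{l:sep}, $a_j(\sigma)=c_je^{m_j\sigma}$ for $\sigma\le0$, $\sum c_j^2\lesssim\|h\|_*^2$, and $h=\sum c_jM_j$ on almost every sphere of radius $r<1$. For $r\le e^{-2}$, the Cauchy--Schwarz inequality and \eqref{e:phi} show that the series converges locally uniformly, so it represents $h$ pointwise. They also give
\[
\sum_{\beta_j\ge\gamma}|c_jM_j(r\theta)|\le(e^2r)^\gamma\sum_j|c_j|e^{-2\beta_j}|\phi_j(\theta)|\lesssim\|h\|_*\,r^\gamma M(\theta).
\]
For $e^{-2}<r<1$, both $h$ and the finitely many terms $c_jM_j$ in \eqref{e:harm} are bounded by $C\|h\|_*M$. This proves \eqref{e:harm}.

Choose $0\le\psi_n\in C_c^\infty(\Gamma)$ increasing to $M$, and let
\[
h_n(y)=\E_y\psi_n(X_{\tau_{\Gamma_1}})=\psi_n(y)+G_{\Gamma_1}\Delta^{\alpha/2}\psi_n(y).
\]
These functions satisfy the assumptions of the lemma and increase to $M$. The extension of $M$ is positive, locally bounded and homogeneous of degree $\beta$. By monotone convergence there is $a\in(0,\infty)$ such that $c_1(h_n)e^{m_1\sigma}\to ae^{(\kappa+\beta)\sigma}$ for almost all $\sigma<0$. Hence $\beta_1=\beta$ and $c_1(h_n)\to a$. Now \eqref{e:harm} gives $M-aM_1=O_{\beta_2}$, so $M=aM_1$ by homogeneity.
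\end{proof}

By a \emph{term of degree} $q$ we mean a function $|y|^q(\log|y|)^l\psi(\hat y)$ on $\Gamma$, where $l\in\{0,1,\dots\}$, $\psi$ is continuous on $\Sigma$ and $|\psi|\lesssim M$. Let $\chi$ be the indicator of $\{e<|y|<e^2\}$ and
\[
\chi_*(y):=\int_0^1\chi(y/\rho)\frac{\mathrm d\rho}{\rho}.
\]
The function $\chi_*$ is radial, takes values in $[0,1]$, equals $1$ on $\Gamma_1$ and vanishes off $B_{e^2}$.

\begin{lemma}\label{l:pot}
\textup{(a)} Let $\gamma>\alpha$, $\gamma\notin\{\beta_j\}$ and $|f(y)|\le|y|^{\gamma-\alpha}\ind_{\Gamma_1}(y)$. Then $Gf=\sum_{\beta_j<\gamma}c_jM_j+O_\gamma$, where the numbers $c_j$ and the implied constant are bounded independently of $f$.

\textup{(b)} Let $Q$ be a term of degree $q>0$, and let $\gamma>q+\alpha$. Up to $O_\gamma$, the function $N_Q:=G(Q\chi_*)$ is a finite linear combination of terms of degree $q+\alpha$ and of the functions $M_j$ with $\beta_j<\gamma$.
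\end{lemma}

\begin{proof}
If $w$ is the potential of a function bounded by $C\chi$, then $|w|\lesssim W$ by \eqref{e:G}. Thus Lemma~\ref{l:harm} applies to $w$, and $|w(s\theta)|\lesssim s^\alpha M(\theta)$ for $s\ge1$.

(a) By scaling,
\[
Gf(y)=\int_0^1\rho^\gamma w_\rho(y/\rho)\frac{\mathrm d\rho}{\rho},\qquad w_\rho:=G\big[\rho^{\alpha-\gamma}f(\rho\,\cdot)\chi\big].
\]
Let $\gamma_+$ be the least $\beta_j$ above $\gamma$, and let $\gamma_-$ be the largest of $\alpha$ and the $\beta_j$ below $\gamma$. Uniformly in $\rho$,
\[
\Big|w_\rho(s\theta)-\sum_{\beta_j<\gamma}c_j(w_\rho)M_j(s\theta)\Big|\lesssim(s^{\gamma_+}\wedge s^{\gamma_-})M(\theta),\qquad s>0.
\]
Since $\gamma_-<\gamma<\gamma_+$, integration gives (a), with $c_j=\int_0^1\rho^{\gamma-\beta_j-1}c_j(w_\rho)\ud\rho$.

(b) Write $Q(\rho y)=\rho^q\sum_{i\le l}(\log\rho)^iQ_i(y)$ and $w_i=G(Q_i\chi)$. The same scaling and the substitution $s=r/\rho$ give
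\begin{equation}\label{e:N}
N_Q(r\theta)=\sum_{i\le l}\int_r^\infty(r/s)^{q+\alpha}\log^i(r/s)\,w_i(s\theta)\frac{\mathrm ds}{s}.
\end{equation}
We split
\[
w_i(s\theta)=\ind_{s<1}\sum_{\beta_j<\gamma}c_j(w_i)s^{\beta_j}\phi_j(\theta)+\tilde w_i(s\theta),\qquad|\tilde w_i(s\theta)|\lesssim(s^\gamma\wedge s^\alpha)M(\theta).
\]
The finite sum integrates explicitly to multiples of $M_j$ and terms of degree $q+\alpha$. For $\tilde w_i$ we write $\int_r^\infty=\int_0^\infty-\int_0^r$. The first integral converges because $\alpha<q+\alpha<\gamma$, and it is a sum of terms of degree $q+\alpha$. The second is $O_\gamma$.
\end{proof}

\subsection{Expansion of the heat kernel}

\begin{theorem}\label{t:exp}
For every $\gamma>\beta$ there are terms $Q_1,\dots,Q_n$, with degrees in $\{\beta_j+k\alpha:j\ge1,\ k\ge0\}\cap(\beta,\gamma)$, and bounded functions $b_1,\dots,b_n$ on $\Gamma$, such that
\[
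\Big|\frac{p_1^\Gamma(x,y)}{\Psi_1(x)}-M(y)-\sum_{i=1}^nb_i(x)Q_i(y)\Big|\lesssim|y|^{\gamma-\beta}M(y),\qquad x\in\Gamma,\ y\in\Gamma_1.
\]
\end{theorem}

\begin{proof}
Let $u_k(y)=(-\partial_t)^kp_t^\Gamma(x,y)|_{t=1}/\Psi_1(x)$. By the spectral theorem, $u_k\in\cF$ and $\cA u_k=u_{k+1}$ in $\Gamma$. Each $u_k$ is continuous on $\Gamma$, being the image of a bounded function under $P^\Gamma_{1/3}$. By Lemma~\ref{l:up}, \eqref{e:Psi} and $g*g\lesssim g$, we have $\|u_k\|_*\le C_k$ \emph{uniformly in $x$}.

Call $\gamma$ \emph{good} if for every $k$ we can write $u_k=\sum_ib_i(x)Q_i+O_\gamma$ uniformly in $x$. Here the sum is finite, the $b_i$ are bounded, and the terms $Q_i$ do not depend on $x$ and have degrees of the form $\beta_j+k'\alpha<\gamma$. The number $\beta$ is good, with the empty sum.

Suppose that $\gamma$ is good and $\gamma'\in(\alpha,\gamma+\alpha]\setminus\{\beta_j\}$. Write $u_{k+1}=\sum_ib_i(x)Q_i+f$ on $\Gamma_1$, where $|f(y)|\lesssim|y|^{\gamma'-\alpha}\ind_{\Gamma_1}(y)$. Then
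\begin{equation}\label{e:ind}
u_k=\sum_ib_i(x)N_{Q_i}+Gf+h,
\end{equation}
where $h\in\cF$ is continuous on $\Gamma$, $\cA h=0$ in $\Gamma_1$, and $\|h\|_*\lesssim1$ by \eqref{e:G}. We expand the right-hand side by Lemmas~\ref{l:harm} and~\ref{l:pot}. If $\gamma'$ avoids the discrete set $\{\beta_j+k'\alpha\}$, then every resulting term either has degree below $\gamma'$ or is $O_{\gamma'}$, so $\gamma'$ is good.

Thus there are arbitrarily large good numbers. The only terms of degree $\beta$ that arise are multiples of $M$, and for $u_0$ the coefficient is $1$ by \eqref{e:lim}. This proves the theorem for $\gamma\notin\{\beta_j+k\alpha\}$. At the exceptional values $\gamma=\beta_j+k\alpha$ the statement is to be read with the logarithmic terms of degree exactly $\gamma$ included in the sum, and it follows from the case of a slightly larger $\gamma$.
\end{proof}

\subsection{The second term}

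Put $\xi_j=\langle M,\phi_j\rangle$ and $m=m_1+\alpha=d-\kappa+\beta$. For $Q=M$, formula \eqref{e:N} has a single summand, with $w_0=G(M\chi)$. The proof of Lemma~\ref{l:pot}(b) gives, for small $\ve>0$,
\begin{equation}\label{e:NM}
N_M(r\theta)=\sum_{\beta_j<\alpha+\beta}c_jM_j(r\theta)+r^{\alpha+\beta}\Big(\psi_0(\theta)+\psi_1(\theta)\log\frac1r\Big)+O_{\alpha+\beta+\ve}.
\end{equation}
Here $\psi_1=\sum_{\beta_j=\alpha+\beta}c_j(w_0)\phi_j$. By \eqref{e:a}, there is $C>0$ such that
\[
\psi_1=C\sum_{\beta_j=\alpha+\beta}\xi_j\phi_j.
\]

\begin{lemma}\label{l:nz}
If $\Gamma$ is resonant, then $\langle\psi_1,M\rangle>0$. If $\delta\ge\alpha$ and $\Gamma$ is not resonant, then $\psi_1=0$ and $\langle\psi_0,M\rangle>0$.
\end{lemma}

\begin{proof}
The assertions about $\psi_1$ follow from the last formula. Suppose that $\delta\ge\alpha$ and $\Gamma$ is not resonant. Then $m_j>m$ whenever $j\ge2$ and $\xi_j\ne0$. Let $m_*=\kappa+\alpha$. Since $0<\beta<\alpha$, we have $m_1<m_*<m\le m_2$. Define
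\[
\Phi(s)=\sum_{j:\ \xi_j\ne0}\frac{\xi_j^2}{m_j^2-s^2},\qquad m_*\le s\le m.
\]
The series converges because $\phi\mapsto\langle M,\phi\rangle$ is a bounded functional on $H$. Each summand is strictly increasing in $s$, and $\xi_1>0$.

The function $M\chi_*$ has the form \eqref{e:f} with $F=M$, $0\le\eta(\sigma)\le e^{m\sigma}$, and $\eta(\sigma)=e^{m\sigma}$ for $\sigma\le0$. By Lemma~\ref{l:sep}(a) and \eqref{e:a},
\[
\langle N_M(e^\sigma\cdot),M\rangle=c_\alpha e^{-\kappa\sigma}\sum_j\xi_j^2\,K_j*\eta(\sigma)\quad\text{for almost every }\sigma.
\]
For $\sigma\le0$ we have $K_1*\eta(\sigma)=Ce^{m_1\sigma}+e^{m\sigma}/(m_1^2-m^2)$. If $m_j>m$, then $e^{-m\sigma}K_j*\eta(\sigma)$ lies between $0$ and $1/(m_j^2-m^2)$, and tends to the latter as $\sigma\to-\infty$. Comparing with \eqref{e:NM}, we get $\langle\psi_0,M\rangle=c_\alpha\Phi(m)>c_\alpha\Phi(m_*)$.

It remains to prove that $\Phi(m_*)\ge0$. The function $z^\alpha$ solves \eqref{e:CS}, so $\zeta:=\theta_{d+1}^\alpha$ satisfies the equation in \eqref{e:eig} in the open hemisphere, with $\lambda=\alpha d=m_*^2-\kappa^2$. We have $(\zeta-\ve)_+\to\zeta$ in $H^1(\mathrm dS)$ as $\ve\to0$. Hence $\zeta\in H$, its trace is zero, and testing the equation with $(\zeta-\ve)_+$ shows that its Rayleigh quotient is $\alpha d$. With $\zeta_j=\int\zeta\phi_j\ud S$ and $d_j=m_j^2-m_*^2$, these facts give
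\[
\sum_j\zeta_j\xi_j=0,\qquad\sum_jd_j\zeta_j^2=0.
\]
Since $d_1<0<d_2$, the Cauchy--Schwarz inequality yields
\[
\zeta_1^2\xi_1^2\le\sum_{j\ge2}d_j\zeta_j^2\ \sum_{j\ge2}\frac{\xi_j^2}{d_j}=|d_1|\zeta_1^2\sum_{j\ge2}\frac{\xi_j^2}{d_j}.
\]
As $\zeta_1>0$, this is the inequality $\Phi(m_*)\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:2}]
The first step of the induction in the proof of Theorem~\ref{t:exp} gives $u_1=b(x)M+O_{\beta+\ve}$, with bounded $b$ and small $\ve>0$. We apply \eqref{e:ind} with $k=0$ and $\gamma'=\alpha+\beta+\ve$. By \eqref{e:NM}, uniformly in $x$,
\begin{multline}\label{e:two}
u_0(r\theta)=M(r\theta)+\sum_{\beta<\beta_j\le\alpha+\beta}b_j(x)r^{\beta_j}\phi_j(\theta)\\
+b(x)r^{\alpha+\beta}\Big(\psi_0(\theta)+\psi_1(\theta)\log\frac1r\Big)+O_{\alpha+\beta+\ve},
\end{multline}
with bounded $b_j$. We divide by $M(r\theta)$ and recall that $\psi_1=0$ if $\delta\ge\alpha$ and $\Gamma$ is not resonant. This gives \eqref{e:L} with a bounded function $L$, and \eqref{e:rate} follows by scaling. As a uniform limit of continuous functions, $L$ is continuous. We must show that $L\not\equiv0$.

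\emph{Case $\delta\ge\alpha$.} We first check that $b\not\equiv0$. Otherwise, by scaling, $\partial_tp_t^\Gamma(x,y)/M(y)\to0$ as $y\to0$, locally uniformly in $t>0$. Then $\Psi_t(x)$ would not depend on $t$, contrary to $0<\Psi_t\lesssim t^{-(d+\beta)/\alpha}$.

In the resonant case, $LM=b\psi_1$. In the other case, $LM=b\psi_0+\sum_{\beta_j=\alpha+\beta}b_j\phi_j$, and $\xi_j=0$ for the indices in this sum. In both cases, Lemma~\ref{l:nz} shows that $\langle L(x,\cdot)M,M\rangle$ is a positive multiple of $b(x)$.

\emph{Case $\delta<\alpha$.} Suppose that $L\equiv0$. By \eqref{e:two}, there is $\ve\in(0,\alpha-\delta)$ such that \eqref{e:rate} holds with $\omega(r)$ replaced by $r^{\delta+\ve}$. Let $e<|x|<e^2$ and $y\in\Gamma_1$. We have $\Psi_t(x)\lesssim t^{1-\beta/\alpha}\wedge t^{-(d+2\beta)/\alpha}$ by \eqref{e:Psi}, and $p_t^\Gamma(x,y)\lesssim t$. Splitting the integral at $t=|y|^\alpha$, we get
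\[
\int_0^\infty\big|p^\Gamma_t(x,y)-\Psi_t(x)M(y)\big|\ud t\lesssim|y|^{2\alpha}+|y|^{\beta_2+\ve}\lesssim|y|^{\beta_2+\ve}.
\]
Take $f$ as in \eqref{e:f}, with $\eta=\ind_{(1,2)}$ and $F=\phi_2$. It follows that $Gf(y)=CM(y)+O(|y|^{\beta_2+\ve})$. On the other hand, by \eqref{e:a} and Lemma~\ref{l:harm}, the coefficient of $r^{\beta_2}$ in the expansion of $\langle Gf(r\,\cdot),\phi_2\rangle$ is a positive multiple of
\[
\sum_{\beta_j=\beta_2}\langle\phi_2,\phi_j\rangle^2\ge\langle\phi_2,\phi_2\rangle^2>0.
\]
This is a contradiction.
\end{proof}

\section{Large-time behavior of the killed semigroup}

We again allow every cone $\Gamma$. From $P^\Gamma_1M=M$ and \eqref{e:lim} we get $\int\Psi_1M=1$.

\subsection{Yaglom limit}

Let $\mu$ be the probability measure on $\Gamma$ with density proportional to $\Psi_1$. For an initial law $\pi$ on $\Gamma$, let $\mu_t^\pi$ be the law of $t^{-1/\alpha}X_t$ under $\P_\pi(\,\cdot\mid\tau_\Gamma>t)$. We write $\mu_t^y$ if $\pi$ is the point mass at $y$.

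\begin{theorem}\label{t:Y}
If $\int|y|^\beta\pi(\mathrm dy)<\infty$, then $\mu_t^\pi\to\mu$ in total variation as $t\to\infty$. If $\beta>0$, then moreover:
\begin{enumerate}
\item[(a)] $\|\mathrm d\mu_t^y/\mathrm d\mu-1\|_\infty\lesssim\omega(t^{-1/\alpha}|y|)$ for $t>|y|^\alpha$;
\item[(b)] for some $y\in\Gamma$, the ratio $\|\mu_t^y-\mu\|_{TV}/\omega(t^{-1/\alpha})$ has a positive limit as $t\to\infty$;
\item[(c)] for each $p\in(0,\beta)$ there is $\pi$ with a finite moment of order $p$ such that $\mu_t^\pi$ converges to a law other than $\mu$.
\end{enumerate}
\end{theorem}

\begin{proof}
The density of $\mu_t^\pi$ is proportional to $\int t^{\beta/\alpha}p_1^\Gamma(\cdot,t^{-1/\alpha}y)\,\pi(\mathrm dy)$. By \eqref{e:lim}, the integrand tends to $M(y)\Psi_1$ in $L^1(\Gamma)$. By \eqref{e:W}, its norm is at most $C|y|^\beta$. Dominated convergence gives the first assertion.

Part (a) follows from \eqref{e:rate}, because $p^\Gamma_1(x,y)\approx\Psi_1(x)M(y)$ for $y\in\Gamma_1$ by Lemmas~\ref{l:up} and~\ref{l:low}.

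For (b), choose $y\in\Sigma$ with $L(\cdot,y)\not\equiv0$. The invariance of $M$ and \eqref{e:L} give $\int L(\cdot,y)\Psi_1M=0$, so $L(\cdot,y)$ is not constant. It remains to note that, uniformly on $\Gamma$,
\[
\frac{\mathrm d\mu_t^y}{\mathrm d\mu}=1+\omega(t^{-1/\alpha})\Big(L(\cdot,y)-\int L(\cdot,y)\ud\mu+o(1)\Big).
\]

For (c), take $p<p'<\beta$ and let $\pi$ have density proportional to $|y|^{-d-p'}$ on $\Gamma\setminus B_1$. The density of $\mu_t^\pi$ is proportional to $\int_{|y|>t^{-1/\alpha}}p_1^\Gamma(\cdot,y)|y|^{-d-p'}\ud y$. This increases to $P_1^\Gamma(|\cdot|^{-d-p'})$, which is integrable because $T_\Gamma(y)\lesssim1\wedge|y|^\beta$. For fixed $\theta\in\Sigma$ and large $s$, the limit is at least $cs^{-d-p'}$ on $B(s\theta,1)$. So it is not proportional to $\Psi_1\lesssim g$.
\end{proof}

\subsection{Cauchy problem}

As in \cite{BKLP}, let $\|f\|_{q,M}=\|f/M\|_{L^q(\Gamma,M^2\mathrm dx)}$. For $f\in L^1(M):=L^1(\Gamma,M\ud x)$ and $A=\int fM$ we ask whether
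\begin{equation}\label{e:q}
\lim_{t\to\infty}t^{\frac{d+2\beta}{\alpha}(1-\frac1q)}\|P_t^\Gamma f-A\Psi_t\|_{q,M}=0.
\end{equation}

\begin{theorem}\label{t:q}
Let $1\le q\le\infty$. In every cone, \eqref{e:q} holds if
\[
\int_\Gamma|f(y)|M(y)(1+|y|)^{2(\alpha-\beta)(1-1/q)}\ud y<\infty.
\]
In particular, for $q=1$ it holds for all $f\in L^1(M)$. For $q>1$, it holds for all $f\in L^1(M)$ if and only if $p_1^\Gamma(x,x)\lesssim M(x)^2$ on $\Gamma$.
\end{theorem}

\begin{proof}
Let $\rho(x,y)=p_1^\Gamma(x,y)/(M(x)M(y))$ and $E(y)=\|p_1^\Gamma(\cdot,y)/M(y)-\Psi_1\|_{q,M}$. By scaling and Minkowski's inequality, the expression in \eqref{e:q} is at most
\[
\int_\Gamma|f(y)|M(y)E(t^{-1/\alpha}y)\ud y.
\]
By \eqref{e:Psi} and \eqref{e:W}, $\Psi_1/M$ is bounded. Hence $\|\Psi_1\|_{q,M}<\infty$, and \eqref{e:lim} gives $E(y)\to0$ as $y\to0$. Since $\int\rho(x,y)M(x)^2\ud x=1$, we also have $E(y)\lesssim1+\sup_x\rho(x,y)^{1-1/q}$.

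Lemma~\ref{l:up} and \eqref{e:W} yield $\rho(x,y)\lesssim(1+|y|)^{2(\alpha-\beta)}$. If $p_1^\Gamma(x,x)\lesssim M(x)^2$, then $\rho$ is bounded, by the Cauchy--Schwarz inequality. Both sufficiency statements now follow by dominated convergence.

Conversely, let $q>1$ and assume \eqref{e:q} for all $f\in L^1(M)$. The sets $\{f:\|P^\Gamma_nf\|_{q,M}\le n\}$, $n\ge1$, cover $L^1(M)$ and are closed by Fatou's lemma. By Baire's theorem and scaling, the symmetric Markov operators $\tilde P_tF:=P_t^\Gamma(MF)/M$ are bounded from $L^1$ to $L^q$, the measure being $M^2\ud x$. Interpolation with $L^\infty$ shows that they are bounded from $L^p$ to $L^{pq}$ for all $p\ge1$. After finitely many compositions, some $\tilde P_t$ is bounded from $L^1$ to $L^2$. By duality, $\tilde P_{2t}$ is bounded from $L^1$ to $L^\infty$. By scaling and continuity, $\rho$ is bounded.
\end{proof}

\end{document}
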